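\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb,dsfont}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\def\eps{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand\1{{\mathds 1}}
\def\R{\mathbb{R}}
\def\BLT{\mathrm{BLT}}
\def\cE{\mathcal{E}}
\def\cH{\mathcal{H}}
\def\cJ{\mathcal{J}}
\def\cK{\mathcal{K}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cP{\mathcal{P}}
\def\cR{\mathcal{R}}
\allowdisplaybreaks

\title[Ionization energies of interacting systems]{Cwikel-Lieb-Rozenblum and Hardy-Lieb-Thirring inequalities for the ionization energies of interacting systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

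\begin{document}

\begin{abstract}
We consider particles with kinetic operator $(-\Delta)^s$, with or without the critical Hardy potential, which repel each other through $\lambda|x-y|^{-2s}$ and obey no symmetry condition. In an arbitrary external potential they are bound no more strongly, level by level, than free fermions with $1+C/\lambda$ spin states, up to an arbitrarily small loss of kinetic energy if $s>1$. We prove a Cwikel-Lieb-Rozenblum inequality, and we extend the inequalities of Lundholm, Nam and Portmann from the total energy to all moments of the ionization energies. The range of exponents and the order in $\lambda$ are optimal. For $2s=d$ we also show that the best constant in their inequality is asymptotic to $(2\pi)^{d/2}\sqrt{\lambda/2}$ as $\lambda\to0$.
\end{abstract}

\maketitle

\section{Introduction}

Two mechanisms keep fermions from collapsing into a potential well. By the uncertainty principle the well has a limited supply of low-lying states, and by the exclusion principle each state takes only one particle. Their joint effect is measured by the inequalities
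\begin{equation}\label{eq:fermi}
\Tr\big((-\Delta)^s-V\big)_-^\gamma\le C\int_{\R^d}V_+^{\gamma+d/(2s)},
\end{equation}
which go back to Lieb and Thirring \cite{LT} for $s=1$; see \cite{Dau} for fractional operators. They become stronger as $\gamma$ decreases \cite{AL}. For $2s<d$ the strongest one is the Cwikel-Lieb-Rozenblum inequality \cite{Cw,Li76,Ro}, the case $\gamma=0$, which limits the number of particles that the well can bind. For $2s<d$ and $\gamma>0$ one may also subtract from $(-\Delta)^s$ the potential $\mathcal C_{d,s}|x|^{-2s}$, where $\mathcal C_{d,s}$ is the sharp constant in Hardy's inequality \cite{EF,FLS,Fr}.

In the absence of anti-symmetry, a repulsive interaction can take over the role of the exclusion principle. Write $T=(-\Delta)^s$ and let $h$ be one of the operators
$$
h=T\quad(\text{free case, }s>0),\qquad h=T-\mathcal C_{d,s}|x|^{-2s}\quad(\text{Hardy case, }0<2s<d).
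$$
On $\cH_N:=\{\Psi\in H^s(\R^{dN}):\int W|\Psi|^2<\infty\}$ consider, for $\lambda>0$, the energy
$$
\cE(\Psi):=\Big\langle\Psi,\Big(\sum_{i=1}^Nh_i+\lambda W\Big)\Psi\Big\rangle,\qquad W:=\sum_{1\le i<j\le N}\frac1{|x_i-x_j|^{2s}}.
$$
Let $\rho_\Psi$ be the one-body density, that is, the sum of the $N$ marginals of $|\Psi|^2$. Building on \cite{LS,LPS}, Lundholm, Nam and Portmann \cite[Theorems 1 and 2]{LNP} proved in both cases that
\begin{equation}\label{eq:LNP}
\cE(\Psi)\ge C(\lambda)\int_{\R^d}\rho_\Psi^{1+2s/d}
\end{equation}
for all $N$ and all normalized $\Psi\in\cH_N$, with $C(\lambda)>0$.

Let $C_\BLT(\lambda)$ be the best constant in \eqref{eq:LNP} in the free case. It satisfies $C_\BLT(\lambda)\ge c\min\{1,\lambda^{2s/d}\}$, which is the true order when $2s<d$ \cite[Proposition 10]{LNP}. Larson, Lundholm and Nam \cite[Section 2]{LLN} showed that
\begin{equation}\label{eq:LLN}
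\inf_{\lambda>0}C_\BLT(\lambda)>0\quad\text{if and only if}\quad 2s>d.
\end{equation}
K\"ogler and Nam \cite{KN} proved that the best constant in \eqref{eq:LNP} tends to the one-body constant as $\lambda\to\infty$. Duong and Nam \cite{DN} obtained \eqref{eq:LNP} and this limit, with a rate, for nearest-neighbor interactions. For $d=s=1$, the sharp fermionic inequality of Read and Schulz \cite{RS} and the discussion in \cite[Section 3.5]{LNP} give $C_\BLT\equiv\pi^2/4$.

All these results concern the total energy, and so correspond to the single exponent $\gamma=1$ in \eqref{eq:fermi}. They do not tell, for instance, whether a given well binds only finitely many particles. We go beyond them in three ways.

\smallskip
$\bullet$ We compare the interacting system with free fermions one level at a time, in an arbitrary potential. We also obtain a Cwikel-Lieb-Rozenblum inequality. Up to an additive constant it survives in the Hardy case, where the corresponding bound for free fermions is false.

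\smallskip
$\bullet$ We prove the analogue of \eqref{eq:fermi} for every $\gamma$ for which it holds for one particle. We find the order of the best constant for all $\lambda$, and its limit as $\lambda\to\infty$. The case $\gamma=1$ contains \eqref{eq:LNP} and the limits in \cite{KN}.

\smallskip
$\bullet$ For $2s=d$, where the lower bounds of \cite{LNP,DN} are linear in small $\lambda$, we show that $C_\BLT(\lambda)$ is of order $\sqrt\lambda$ and compute the sharp coefficient.

\smallskip
Section \ref{sec:main} contains the precise statements and describes the proofs.

\section{Main results}\label{sec:main}

\subsection{Comparison with fermions}
We write $h[u]=\langle u,hu\rangle$, and likewise for other quadratic forms on $H^s(\R^d)$. A real potential $V$ is \emph{admissible} if for every $\delta>0$ there is $C_\delta$ with $|V|\le\delta h+C_\delta$ as forms. Put $E_0=0$ and
$$
E_N:=\inf_{\Psi\in\cH_N,\ \|\Psi\|=1}\Big(\cE(\Psi)-\int V\rho_\Psi\Big),\qquad I_N:=E_{N-1}-E_N.
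$$
The \emph{ionization energy} $I_N$ is the cost of removing one particle. For free fermions, $-I_N$ would be the $N$-th min-max value of $h-V$. Since the interaction is positive, $I_N\le I_1$. Let $\cN(\cdot)$ denote the maximal dimension of a subspace on which a form is negative definite.

\begin{theorem}[Comparison with fermions]\label{thm:comp}
Consider the free or the Hardy case. Let $0<\eps<1$; if $s\le1$, then $\eps=0$ is also allowed. There is $C=C(d,s,\eps)$ such that for all admissible $V$ and all $\lambda>0$, $\tau\ge0$, $N\ge1$,
\begin{equation}\label{eq:comp}
I_N>\tau\quad\Longrightarrow\quad N\le\Big(1+\frac C\lambda\Big)\,\cN\big((1-\eps)h-V+\tau\big).
\end{equation}
\end{theorem}

Free fermions with $q$ spin states satisfy \eqref{eq:comp} with the factor $q$. Integration in $\tau$ gives
$$
\sum_{N\ge1}(I_N)_+^\gamma\le\Big(1+\frac C\lambda\Big)\Tr\big((1-\eps)h-V\big)_-^\gamma,\qquad\gamma\ge0,
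$$
where $t_+^0$ means $\1(t>0)$. Any bound on these one-body traces therefore carries over to the interacting system.

\begin{remark}
Theorem \ref{thm:comp} gives the exact Pauli bound $N\le\cN$ whenever $\cN<\lambda/C$. We have not been able to decide whether $N\le\cN$ holds for all $V$ at a fixed large $\lambda$. As $\lambda\to0$, the order $1/\lambda$ is optimal for $2s<d$ by Theorem \ref{thm:LT} below.
\end{remark}

\subsection{Cwikel-Lieb-Rozenblum inequality}
For $2s<d$ let $C_{\rm S}$ be the sharp constant in Sobolev's inequality $T[u]\ge C_{\rm S}\|u\|_{2d/(d-2s)}^2$.

\begin{theorem}[Cwikel-Lieb-Rozenblum inequality]\label{thm:CLR}
Let $2s<d$ and let $\eps$, $V$, $\lambda$ be as in Theorem \ref{thm:comp}. If $E_N<E_{N-1}$, then
\begin{equation}\label{eq:CLR}
N\le\Big(1+\frac C\lambda\Big)\Big(\beta+\big((1-\eps)C_{\rm S}\big)^{-d/(2s)}\int_{\R^d}V_+^{d/(2s)}\Big),
\end{equation}
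where $C=C(d,s,\eps)$, and $\beta=0$ in the free case, $\beta=1$ in the Hardy case.
\end{theorem}

\begin{remark}
In the Hardy case free fermions obey no such bound. For $s=1$, the potential $V=|x|^{-2}(\log|x|)^{-2}\1(|x|>2)$ lies in $L^{d/2}$, while $h-V$ has infinitely many negative eigenvalues. See \cite{DFLNN} for substitutes with logarithmic weights.
\end{remark}

Theorems \ref{thm:comp} and \ref{thm:CLR} are proved in Section \ref{sec:comp}. The starting point is the multiplier method of Benguria and Lieb for the maximal ionization of atoms and molecules \cite{Li84}. We place artificial nuclei at the centers of disjoint balls on which $V$ binds, and we test the Schr\"odinger equation with a weight that behaves like the $2s$-th power of the distance to these points. Counting bound states by disjoint balls or cubes is an idea of Rozenblum \cite{Ro} and of Fefferman and Phong \cite{Fe}.

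\subsection{Lieb-Thirring and Hardy-Lieb-Thirring inequalities}
For $\gamma\ge0$ let $L_\gamma(\lambda)$ be the best constant such that, for all admissible $V$,
\begin{equation}\label{eq:LT}
\sum_{N\ge1}(I_N)_+^\gamma\le L_\gamma(\lambda)\int_{\R^d}V_+^{\gamma+d/(2s)}.
\end{equation}
Let $L^1_\gamma\le L_\gamma(\lambda)$ be the best constant when only the term $N=1$ is kept. It is well known that $L_\gamma^1$ is finite exactly when
\begin{equation}\label{eq:range}
\begin{cases}
\gamma\ge0&\text{in the free case with }2s<d,\\
\gamma>0&\text{in the free case with $2s=d$, and in the Hardy case},\\
\gamma\ge1-d/(2s)&\text{in the free case with }2s>d.
\end{cases}
\end{equation}
Indeed, by H\"older's inequality finiteness amounts to an inequality of Sobolev or Gagliardo-Nirenberg type; see \cite{Fr} for the Hardy case. Define
$$
m(\lambda):=\begin{cases}1+\lambda^{-1}&\text{if }2s<d,\\ 1+\lambda^{-1/2}&\text{if }2s=d,\\ 1&\text{if }2s>d.\end{cases}
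$$

\begin{theorem}[All exponents]\label{thm:LT}
Consider the free or the Hardy case, and let $\gamma$ satisfy \eqref{eq:range}.
\begin{enumerate}
\item[(i)] There is $C=C(d,s,\gamma)$ such that $C^{-1}m(\lambda)\le L_\gamma(\lambda)\le Cm(\lambda)$ for all $\lambda>0$.
\item[(ii)] We have $\lim_{\lambda\to\infty}L_\gamma(\lambda)=L_\gamma^1$.
\end{enumerate}
\end{theorem}

To recover \eqref{eq:LNP}, note that $\cE(\Psi)-\int V\rho_\Psi\ge E_N\ge-\sum_n(I_n)_+$. Using \eqref{eq:LT} with $\gamma=1$ and optimizing over bounded $V\ge0$, we obtain \eqref{eq:LNP} with
$$
C(\lambda)=\frac d{d+2s}\Big(\frac{d+2s}{2s}L_1(\lambda)\Big)^{-2s/d}.
$$
Moreover, replacing $V$ by $V-\tau$ turns $I_N$ into $I_N-\tau$. By the argument of \cite{AL}, the inequality \eqref{eq:LT} for one exponent thus implies it for all larger ones. Theorem \ref{thm:LT} is proved in Section \ref{sec:LT}, where we also treat nearest-neighbor interactions.

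\subsection{Optimal constant at the critical order}
The order $\lambda^{-1/2}$ in Theorem \ref{thm:LT} comes from the following asymptotically sharp form of \eqref{eq:LNP}.

\begin{theorem}[Weak coupling for $2s=d$]\label{thm:crit}
For all $d\ge1$ and $s=d/2$,
$$
\lim_{\lambda\to0}\frac{C_\BLT(\lambda)}{\sqrt\lambda}=\frac{(2\pi)^{d/2}}{\sqrt2}.
$$
\end{theorem}

For the inverse-square gas in the plane this reads $C_\BLT(\lambda)\sim\pi\sqrt{2\lambda}$. The proof is given in Section \ref{sec:crit} and does not use the other theorems. It follows the general plan of Dyson \cite{Dy} and of Lieb and Yngvason \cite{LY} for dilute Bose gases.

\begin{remark}
The four theorems remain true, with the same proofs, if only symmetric (bosonic) wave functions are allowed.
\end{remark}

\section{Comparison with fermions}\label{sec:comp}

Here we prove Theorems \ref{thm:comp} and \ref{thm:CLR}. Throughout, $\eps$ is as in Theorem \ref{thm:comp}, and constants depend only on $d,s,\eps$. Balls are open, and $tB$ is the ball concentric with $B$ whose radius is $t$ times as large. We put $U_i:=\sum_{j\ne i}|x_i-x_j|^{-2s}$. We write the one-body density matrix of $\Psi$ as $\sum_\nu|u_\nu\rangle\langle u_\nu|$, so that $\rho_\Psi=\sum_\nu|u_\nu|^2$ and $\sum_\nu\|u_\nu\|_{H^s}^2<\infty$.

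Away from the origin, the inverse Fourier transform of $|p|^{2s}$ is a multiple of $|x|^{-d-2s}$. Hence, if $f,g\in H^s(\R^d)$ have supports at positive distance, then
\begin{equation}\label{eq:off}
|\langle f,Tg\rangle|\le C\iint\frac{|f(x)||g(y)|}{|x-y|^{d+2s}}\,dxdy.
\end{equation}

\subsection{Local exclusion}
The first lemma is a version of the triangle inequality argument in \cite{Li84}.

\begin{lemma}[Weighted exclusion]\label{lem:ex}
Let $z_1,\dots,z_K\in\R^d$ and $\eta>0$. Suppose that $\ell\ge0$ satisfies $\ell(x)\ge\eta\min_k|x-z_k|$ on a measurable set $\Omega$. Then, for normalized $\Psi$ and $n=\int_\Omega\rho_\Psi$,
$$
\Big\langle\Psi,\sum_i\ell(x_i)^{2s}U_i\Psi\Big\rangle\ge\frac12\Big(\frac\eta2\Big)^{2s}\Big(\frac{n^2}K-n\Big).
$$
\end{lemma}

\begin{proof}
Divide $\Omega$ into $K$ cells according to the nearest point $z_k$. If $x_i$ and $x_j$ lie in the same cell, then $\max\{\ell(x_i),\ell(x_j)\}\ge\eta|x_i-x_j|/2$, so this pair contributes at least $(\eta/2)^{2s}$. A configuration with $p$ particles in $\Omega$ has at least $(p^2/K-p)/2$ such pairs. Now apply Jensen's inequality.
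\end{proof}

\subsection{Local uncertainty}
Fix an integer $k_0>s$. For a ball $B=B(y,r)$ write $f_B(x)=f((x-y)/r)$ and
$$
\cR_B(u):=\int_B|u|^2+r^{-d}\Big(\int_{\R^d}\frac{|u(x)|\,dx}{(1+|x-y|/r)^{d+2s}}\Big)^2.
$$
The next estimate, of Caccioppoli type, is proved in Appendix \ref{app}.

\begin{lemma}[Localization]\label{lem:loc}
There are $\theta\in[0,1/2]$ and $\phi_n\in C_c^\infty(B(0,1);[0,1])$, $n\ge0$, with $\phi:=\phi_0$ equal to $1$ on $B(0,1/2)$, such that $w:=\sum_{n\ge0}\theta^n\phi_n^2$ converges in $C^{k_0}(\R^d)$ and
$$
\re\langle w_Bu,hu\rangle\ge\eps h[\phi_Bu]+(1-\eps)\sum_{n\ge0}\theta^nh[\phi_{n,B}u]-Cr^{-2s}\cR_B(u)
$$
for all balls $B$ of radius $r$ and all $u\in H^s(\R^d)$.
\end{lemma}

We measure the strength of $V$ on $B$ by
$$
e(B):=-\inf\big\{((1-\eps)h-V)[u]:\ u\in H^s(\R^d),\ \supp u\subset B,\ \|u\|=1\big\}.
$$
Let $\cM$ be the Hardy-Littlewood maximal operator.

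\begin{lemma}[Local uncertainty]\label{lem:unc}
For every $\Psi\in\cH_N$ and every ball $B$ of radius $r$,
\begin{multline*}
\sum_\nu\re\langle w_Bu_\nu,(h-V)u_\nu\rangle\\
\ge\eps\sum_\nu h[\phi_Bu_\nu]-e(B)\int w_B\rho_\Psi-Cr^{-2s}\int_B(\cM\sqrt{\rho_\Psi})^2.
\end{multline*}
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:loc} to $u_\nu$, and the definition of $e(B)$ to each $\phi_{n,B}u_\nu$. Minkowski's inequality gives $\sum_\nu\cR_B(u_\nu)\le\cR_B(\sqrt{\rho_\Psi})$. Finally, the weighted integral in $\cR_B(u)$ is at most $Cr^d\cM u(x')$ for every $x'\in B$, so $\cR_B(u)\le C\int_B(\cM u)^2$.
\end{proof}

\subsection{Removing one particle}

\begin{lemma}[Multiplier inequality]\label{lem:rem}
If $I_N>\tau$, there is a normalized $\Psi\in\cH_N$ such that, for all $0\le f\in C_c^{k_0}(\R^d)$,
$$
\sum_\nu\re\langle fu_\nu,(h-V+\tau)u_\nu\rangle+\lambda\Big\langle\Psi,\sum_if(x_i)U_i\Psi\Big\rangle\le0.
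$$
\end{lemma}

\begin{proof}
Let $h'=h$ in the free case, and $h'=h+\delta|x|^{-2s}$ with a small $\delta>0$ in the Hardy case. Then $h'\ge h$, and $h'$ dominates a positive multiple of $T$. Consider the form of
$$
H'=\sum_i\big(h_i'-V(x_i)\big)+\lambda W
$$
on the functions in $\cH_N$ that vanish outside $B(0,R)^N$. It is closed and bounded below, and its domain embeds compactly in $L^2$. So it has a ground state $\Psi$, with energy $E'$. Compactly supported functions are dense in $\cH_N$, and therefore $E'<E_{N-1}-\tau$ if $R$ is large and $\delta$ is small.

Test the eigenvalue equation with $\sum_if(x_i)\Psi$. In the $i$-th term write
$$
H'=\big(h_i'-V(x_i)+\lambda U_i\big)+H'_{(i)}.
$$
The operator $H'_{(i)}$ acts only on the other $N-1$ variables and is at least $E_{N-1}$. Thus
$$
\langle f(x_i)\Psi,(H'_{(i)}-E')\Psi\rangle\ge\tau\langle\Psi,f(x_i)\Psi\rangle.
$$
Take real parts and drop the non-negative potential $h'-h$.
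\end{proof}

We will sum this inequality over balls of variable size. Let $\ell:\R^d\to(0,\infty)$ be Lipschitz with constant $1/2$. Choose a maximal family of points $y_j$ such that the balls $B(y_j,r_j/10)$, $r_j:=\ell(y_j)$, are disjoint. Put $B_j:=B(y_j,r_j)$. Then
\begin{equation}\label{eq:whitney}
\tfrac12r_j\le\ell\le\tfrac32r_j\ \text{ on }B_j,\qquad\sum_j\1_{B_j}\le C,\qquad\bigcup_j\tfrac12B_j=\R^d.
\end{equation}
The first property is the Lipschitz bound, and the second follows from it by comparing volumes. For the third, maximality gives for each $x$ some $j$ with
$$
10|x-y_j|<\ell(x)+r_j\le2r_j+|x-y_j|/2.
$$

\begin{proposition}[Weighted estimate]\label{prop:key}
Let $I_N>\tau\ge\tau'$ and $A\ge1$. Let $\ell$ be as above, and assume that
\begin{equation}\label{eq:hyp}
e\big(B(y,\ell(y))\big)\le\tau'+A\ell(y)^{-2s}\qquad\text{for all }y\in\R^d.
\end{equation}
For the function $\Psi$ of Lemma \ref{lem:rem} set
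$$
X_j:=\eps\sum_\nu h[\phi_{B_j}u_\nu]+\lambda\Big\langle\Psi,\sum_i\phi_{B_j}(x_i)^2U_i\Psi\Big\rangle\ge0.
$$
Then
\begin{equation}\label{eq:key}
\sum_jr_j^{2s}X_j+\lambda\Big\langle\Psi,\sum_i\ell(x_i)^{2s}U_i\Psi\Big\rangle+(\tau-\tau')\int\ell^{2s}\rho_\Psi\le CAN.
\end{equation}
\end{proposition}

\begin{proof}
Use Lemma \ref{lem:rem} with $f=w_{B_j}$, then Lemma \ref{lem:unc} and \eqref{eq:hyp}. Since $\phi_B^2\le w_B\le2\cdot\1_B$, we get
$$
r_j^{2s}\Big(X_j+(\tau-\tau')\int\phi_{B_j}^2\rho_\Psi\Big)\le CA\int_{B_j}(\cM\sqrt{\rho_\Psi})^2.
$$
By \eqref{eq:whitney} and the boundedness of $\cM$ on $L^2$, the right sides sum to at most $CAN$. Also $\sum_jr_j^{2s}\phi_{B_j}^2\ge(2\ell/3)^{2s}$ by \eqref{eq:whitney}. This bounds each of the three terms in \eqref{eq:key}.
\end{proof}

\subsection{Proof of the comparison and Cwikel-Lieb-Rozenblum inequalities}

\begin{proof}[Proof of Theorem \ref{thm:comp}]
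Let $A\ge1$ be a large constant depending only on $d,s$; in the Hardy case take $A\ge\mathcal C_{d,s}$. Call a ball $B$ of radius $r$ \emph{binding} if $e(B)>\tau+Ar^{-2s}$. Assume $I_N>\tau$.

\smallskip\noindent
{\bf Step 1.} We claim that there are binding balls $D_k=B(z_k,\varrho_k)$, $1\le k\le K$, such that the $2D_k$ are disjoint and
\begin{equation}\label{eq:NK}
N\le(1+C/\lambda)K.
\end{equation}
If no ball were binding, then letting $r\to\infty$ would give $h-V\ge-\tau$. This contradicts $\tau<I_N\le I_1$. The radii of binding balls are bounded away from zero, because $(1-\eps)h-V$ is bounded below.

Select the $D_k$ successively. Among the binding balls whose doubles miss the earlier doubles, take one whose radius is at most twice the infimum. If this never stops, the claim is trivial. Otherwise it stops after $K\ge1$ steps.

Let $B=B(y,r)$ be binding, and let $k$ be the first index for which $2B$ meets $2D_k$. Then $\varrho_k\le2r$ and $|y-z_k|\le6r$. Consequently, with
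$$
\ell(y):=\tfrac19\min_k\big(\varrho_k+|y-z_k|\big),
$$
no ball $B(y,\ell(y))$ is binding. Proposition \ref{prop:key} with $\tau'=\tau$ and Lemma \ref{lem:ex} with $\Omega=\R^d$ give $\lambda(N^2/K-N)\le CN$. This is \eqref{eq:NK}.

\smallskip\noindent
{\bf Step 2.} Let $H=(1-\eps)h-V+\tau$. Choose normalized $g_k$ supported in $D_k$ with $H[g_k]<-A\varrho_k^{-2s}$. For $g=\sum_kc_kg_k$, the cross terms in $H[g]$ come only from $T$. By \eqref{eq:off} and $2|g(x)g(y)|\le|g(x)|^2+|g(y)|^2$, their sum is at most
$$
C\sum_k\int_{D_k}|g(x)|^2\int_{|x-y|\ge\varrho_k}\frac{dy\,dx}{|x-y|^{d+2s}}\le A\sum_k\varrho_k^{-2s}|c_k|^2,
$$
if $A$ is large enough. So $H$ is negative definite on the span of the $g_k$, and $K\le\cN(H)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CLR}]
Use the balls and functions above with $\tau=0$. In the Hardy case discard the ball with $0\in2D_k$, if there is one. On each of the others $\mathcal C_{d,s}|x|^{-2s}\le A\varrho_k^{-2s}$. Hence at least $K-\beta$ of the balls satisfy $(1-\eps)T[g_k]<\int V|g_k|^2$. For these, the inequalities of Sobolev and H\"older give
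$$
\int_{D_k}V_+^{d/(2s)}\ge\big((1-\eps)C_{\rm S}\big)^{d/(2s)}.
$$
Sum over these disjoint balls and use \eqref{eq:NK}.
\end{proof}

\section{Lieb-Thirring and Hardy-Lieb-Thirring inequalities}\label{sec:LT}

We turn to Theorem \ref{thm:LT}. For $\gamma=0$ we have $L_0^1=C_{\rm S}^{-d/(2s)}$ by duality, so (ii) and the upper bound in (i) follow from Theorem \ref{thm:CLR}. For $\gamma>0$ we need one family of balls that serves all levels $\tau$ at once.

\subsection{A covering lemma}

\begin{lemma}[Covering lemma]\label{lem:cov}
Let $\mu$ be a finite Borel measure on $\R^d$, and let $\gamma>0$, $0<\eps<1$, $M>1$. Put $\eta=(1+2^{1+1/(2s)}M)^{-1}$. There is a countable family of balls $B(z_k,\varrho_k)$ and numbers $t_k\ge\varrho_k^{-2s}$, with $\sum_kt_k^\gamma\le\mu(\R^d)$, such that the following holds. For $\tau'>0$ let
$$
\cK=\{k:(1+\eps)t_k\ge\tau'\},\qquad R=M(\tau')^{-1/(2s)},
$$
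$$
\ell(y)=\min\Big\{R,\ \eta\min_{k\in\cK}\big(\varrho_k+|y-z_k|\big)\Big\},
$$
where $\min\emptyset=\infty$. Then $\mu(B(y,\ell(y)))^{1/\gamma}\le\max\{\tau',\ell(y)^{-2s}\}$ for all $y$.
\end{lemma}

\begin{proof}
Call $B=B(y,r)$ \emph{heavy} if $\mu(B)^{1/\gamma}>r^{-2s}$. For a heavy ball put
$$
t(B):=\min\{\mu(B)^{1/\gamma},(M/r)^{2s}\}>r^{-2s}.
$$
Select heavy balls $D_k=B(z_k,\varrho_k)$ successively, each disjoint from the earlier ones. With $t_k:=t(D_k)$, require that $(1+\eps)t_k$ is at least the supremum of $t$ over the available balls. By disjointness $\sum_kt_k^\gamma\le\mu(\R^d)$. In particular, $t_k\to0$ if the selection never stops.

It follows that every heavy ball $B=B(y,r)$ meets some $D_k$, and for the first such $k$ we have $(1+\eps)t_k\ge t(B)$. Thus $r^{-2s}<2(M/\varrho_k)^{2s}$, and
$$
\varrho_k+|y-z_k|<2\varrho_k+r<r/\eta.
$$
If the conclusion failed at $y$, then $B=B(y,\ell(y))$ would be heavy with $t(B)\ge\tau'$. The corresponding $k$ would lie in $\cK$, and the last display would contradict the definition of $\ell(y)$.
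\end{proof}

\subsection{Proof of the inequalities}\label{ssec:proofLT}
Let $\gamma>0$ satisfy \eqref{eq:range}, let $0<\eps<1$, and assume that the measure
$$
d\mu:=(1-\eps)^{-d/(2s)}L_\gamma^1\,V_+^{\gamma+d/(2s)}\,dx
$$
is finite. The definition of $L_\gamma^1$, applied to $V\1_B/(1-\eps)$, gives $e(B)\le\mu(B)^{1/\gamma}$ for every ball. Apply Lemma \ref{lem:cov}, with $M$ to be chosen.

Suppose $I_N>\tau>0$, and put $\tau'=\tau/(1+\eps)$. The function $\ell$ of the lemma has Lipschitz constant at most $\eta<1/2$ and satisfies \eqref{eq:hyp} with $A=1$. Let $\Omega=\{\ell<R\}$. The last term on the left of \eqref{eq:key} gives
$$
\eps M^{2s}\int_{\Omega^c}\rho_\Psi\le CN,
$$
with $C$ independent of $M$. We fix $M=M(d,s,\eps)$ so large that
\begin{equation}\label{eq:mass}
n:=\int_\Omega\rho_\Psi\ge(1-\eps)N.
\end{equation}
In particular $\cK\ne\emptyset$. Lemma \ref{lem:ex} and \eqref{eq:key} now give $\lambda(n^2/|\cK|-n)\le Cn$. Hence
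$$
N\le\frac{1+C/\lambda}{1-\eps}\,\#\{k:(1+\eps)^2t_k\ge\tau\}.
$$
The right side therefore also bounds $\#\{N:I_N>\tau\}$. Integrating against $\gamma\tau^{\gamma-1}d\tau$ and using $\sum_kt_k^\gamma\le\mu(\R^d)$, we find
$$
L_\gamma(\lambda)\le\Big(1+\frac{C(d,s,\eps)}\lambda\Big)\frac{(1+\eps)^{2\gamma}}{(1-\eps)^{1+d/(2s)}}\,L_\gamma^1.
$$
This proves Theorem \ref{thm:LT}(ii), and the upper bound in (i) for $2s<d$.

\subsection{Dependence on the coupling parameter}\label{ssec:coupling}

\begin{proof}[End of the proof of Theorem \ref{thm:LT}]
{\bf Upper bound for $2s\ge d$.} Keep the setting of Section \ref{ssec:proofLT}, with $\eps=1/2$. By \eqref{eq:LLN} if $2s>d$, and by Theorem \ref{thm:crit} and monotonicity in $\lambda$ if $2s=d$, we have $C_\BLT(\lambda)^{-d/(2s)}\le Cm(\lambda)$. Young's inequality then gives, for any number of particles and any $v\ge0$,
$$
\cE(\Phi)\ge\int v\rho_\Phi-Cm(\lambda)\|\Phi\|^2\int v^{1+d/(2s)}.
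$$
For $S\subset\{1,\dots,N\}$ apply this, in the variables $(x_i)_{i\in S}$, to
$$
\Phi=\prod_{i\in S}\phi_{B_j}(x_i)\prod_{i\notin S}\big(1-\phi_{B_j}(x_i)^2\big)^{1/2}\,\Psi,\qquad v=\Lambda r_j^{-2s}\1_{\frac12B_j},
$$
where $\Lambda>0$. Integrate over the other variables and sum over $S$. The squared norms add up to $1$, the densities to $\phi_{B_j}^2\rho_\Psi$, and the energies to at most $2X_j$. Thus
\begin{equation}\label{eq:Xj}
2r_j^{2s}X_j\ge\Lambda\int_{\frac12B_j}\rho_\Psi-C_\Lambda m(\lambda).
\end{equation}
Sum over $\cJ=\{j:B_j\cap\Omega\ne\emptyset\}$. By \eqref{eq:key} and \eqref{eq:mass},
$$
\Lambda N/2-C_\Lambda m(\lambda)|\cJ|\le CN.
$$
For a large fixed $\Lambda$ this gives $N\le Cm(\lambda)|\cJ|$.

It remains to count $\cJ$. For $j\in\cJ$ pick $x\in B_j$ and $k\in\cK$ with $\ell(x)=\eta(\varrho_k+|x-z_k|)<R$. By \eqref{eq:whitney},
$$
\tfrac23\eta\varrho_k\le r_j\le2R,\qquad|y_j-z_k|\le(1+2/\eta)r_j.
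$$
The balls $\frac1{10}B_j$ are disjoint. So, for a given $k$, at most $C$ such indices $j$ have $r_j$ in a given interval $[r,2r]$. Since $(R/\varrho_k)^{2s}\le Ct_k/\tau$, we conclude that $I_N>\tau$ implies
$$
N\le Cm(\lambda)\sum_{k:\ t_k\ge4\tau/9}\Big(1+\log_+\frac{t_k}\tau\Big).
$$
Integration against $\gamma\tau^{\gamma-1}d\tau$ gives $\sum_N(I_N)_+^\gamma\le C_\gamma m(\lambda)\sum_kt_k^\gamma$, as required.

\smallskip\noindent
{\bf Lower bound.} Since $L_\gamma(\lambda)\ge L_\gamma^1>0$, we need only consider $2s\le d$ and small $\lambda$. Then there is a normalized $\Psi\in\cH_N$, supported in $B(0,1)^N$, with $N\ge cm(\lambda)$ and $\cE(\Psi)\le DN$, where $c,D>0$ do not depend on $\lambda$. For $2s<d$ take $\Psi=u^{\otimes N}$ with a fixed smooth $u$ and $N=\lceil1/\lambda\rceil$. For $2s=d$ use Lemma \ref{lem:trial} below.

With $V=(D+2)\1_{B(0,1)}$ we have $\sum_{n\le N}I_n=-E_N\ge2N$ and $I_n\le I_1\le D+2$. So at least $N/(D+2)$ of the $I_n$ exceed $1$. This proves the lower bound for every $\gamma\ge0$.
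\end{proof}

\subsection{A note about nearest-neighbor interactions}
Let $\delta_i=\min_{j\ne i}|x_i-x_j|$. The method also applies to the interaction studied in \cite{DN}.

\begin{proposition}
Replace $W$ by $\sum_i\delta_i^{-2s}$. Then Theorems \ref{thm:comp} and \ref{thm:CLR} hold for $\lambda\ge\lambda_0(d,s,\eps)$, and Theorem \ref{thm:LT}(ii) holds. If $\gamma>0$ satisfies \eqref{eq:range}, then $L_\gamma(\lambda)\le C(1+\lambda^{-d/(2s)})$ for all $\lambda>0$.
\end{proposition}

\begin{proof}
Removing a particle does not decrease the other $\delta_j$. Hence Lemma \ref{lem:rem} and Proposition \ref{prop:key} hold with $U_i=\delta_i^{-2s}$.

In each cell of Lemma \ref{lem:ex}, every particle except the one closest to $z_k$ has $\delta_i\le2\ell(x_i)/\eta$. So that lemma holds with right side $(\eta/2)^{2s}(n-K)$. Where it was used, we now get $\lambda(n-K)\le Cn$. For $\lambda\ge2C$ this gives $n\le(1+2C/\lambda)K$, which proves the first assertions.

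If $\frac12B_j$ contains $p\ge2$ particles, their balls $B(x_i,\delta_i/2)$ are disjoint and lie in $B_j$. Summing over these particles, we get $\sum\delta_i^d\le(2r_j)^d$, and so $r_j^{2s}\sum\delta_i^{-2s}\ge4^{-s}p^{1+2s/d}$ by Jensen's inequality. By Young's inequality, \eqref{eq:Xj} holds with $1+\lambda^{-d/(2s)}$ in place of $m(\lambda)$, in the free and in the Hardy case. The argument following \eqref{eq:Xj} is unchanged.
\end{proof}

\section{Optimal constant at the critical order}\label{sec:crit}

In this section $2s=d$, and we prove Theorem \ref{thm:crit}. Set
$$
\sigma=|\mathbb S^{d-1}|,\qquad\kappa=\frac{(2\pi)^d}\sigma,\qquad a=(2\pi)^{d/2}\sqrt{\lambda/2},\qquad\alpha=\frac a\kappa,
$$
so that $\lambda\sigma/2=a\alpha$. We must show that $C_\BLT(\lambda)/a\to1$.

For a cube $Q$ we use the seminorm $\|u\|_{\dot H^s(Q)}$ of \cite[Section 3.2]{LNP}. It is obtained by writing $T[u]$ as an integral of squared derivatives of order $s$ (for even $d$), or as a Gagliardo double integral of derivatives of order $s-1/2$ (for odd $d$), and restricting all variables to $Q$. For disjoint cubes, $T[u]\ge\sum_Q\|u\|^2_{\dot H^s(Q)}$.

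The kernel of this seminorm is the space $\cP$ of polynomials of degree less than $s$. Let $\Pi$ be the projection onto $\cP$ in $L^2(Q)$. On the open unit cube we have Poincar\'e's inequality $\|u-\Pi u\|_{H^s(Q)}\le C\|u\|_{\dot H^s(Q)}$. Moreover, $H^s(Q)$ embeds compactly in $H^{\lceil s\rceil-1}(Q)$ and in $L^q(Q)$ for $q<\infty$.

\subsection{A Dyson lemma}
The first step replaces the interaction by a contact potential.

\begin{lemma}\label{lem:dyson}
Let $y_1,\dots,y_n$ be distinct points of the open unit cube $Q$. Let $\lambda\to0$ along a sequence, and let $u_\lambda\in H^s(Q)$ converge in $L^2(Q)$ to $P\in\cP$. Then
$$
\liminf\frac1a\Big(\|u_\lambda\|_{\dot H^s(Q)}^2+\frac\lambda2\sum_j\int_Q\frac{|u_\lambda(x)|^2}{|x-y_j|^d}\,dx\Big)\ge\sum_j|P(y_j)|^2.
$$
\end{lemma}

\begin{proof}
{\bf Step 1.} Fix $r>0$ and $\chi_j\in C_c^\infty(Q;[0,1])$ with disjoint supports, such that $\chi_j=1$ on $B(y_j,r)$. Constants may depend on these choices. The probability densities
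$$
f_j(x)=\frac\alpha{\sigma r^\alpha}|x-y_j|^{\alpha-d}\,\1(|x-y_j|<r)
$$
concentrate at $y_j$ as $\lambda\to0$. By the Cauchy-Schwarz inequality and $\alpha/\sigma=\lambda/(2a)$,
\begin{equation}\label{eq:D1}
2\Big|\int f_ju\Big|^2\le\frac\lambda{2a}\int_Q\frac{|u(x)|^2}{|x-y_j|^d}\,dx.
\end{equation}

The kernel of $(1-\Delta)^{-s}$ is the Bessel function $\kappa^{-1}K_0(|x|)$. For $|x|\le2r$ it is at most $\kappa^{-1}\log(r/|x|)+C$. Sample two points independently from $f_j$, and let $r\xi\ge r\xi\zeta$ be their distances to $y_j$. Their mutual distance is at least $r\xi(1-\zeta)$. On $(0,1)$, the variables $\xi$ and $\zeta$ have distribution functions $t^{2\alpha}$ and $t^\alpha$. So $-\log\xi$ has mean $1/(2\alpha)$, and the mean of $-\log(1-\zeta)$ is bounded for $\alpha\le1$. Hence $\langle f_j,(1-\Delta)^{-s}f_j\rangle\le1/(2a)+C$, and
\begin{equation}\label{eq:D2}
2a\Big|\int f_jv\Big|^2\le(1+Ca)\,\langle\chi_jv,(1-\Delta)^s\chi_jv\rangle,\qquad v\in H^s(Q).
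\end{equation}
In particular, $\sqrt a\int f_jg\to0$ for each fixed $g\in H^s(Q)$. This is clear for bounded $g$, and extends by density and \eqref{eq:D2}.

\smallskip\noindent
{\bf Step 2.} We may assume that the lower limit is a finite limit. By Poincar\'e's inequality, along a subsequence
$$
u_\lambda=\Pi u_\lambda+\sqrt a\,(g+v_\lambda),
$$
where $g\in H^s(Q)$ is fixed and $v_\lambda\rightharpoonup0$ in $H^s(Q)$. Weak convergence gives
$$
a^{-1}\|u_\lambda\|^2_{\dot H^s(Q)}\ge\|v_\lambda\|^2_{\dot H^s(Q)}-o(1).
$$

Expand $T[\chi_jv_\lambda]$ by the Leibniz rule. The terms in which a derivative or a difference falls on $\chi_j$ have norm at most $C\|v_\lambda\|_{H^{\lceil s\rceil-1}(Q)}$, which tends to zero. For odd $d$ the same holds for the part of the double integral with one variable outside $Q$. Since $\sum_j\chi_j^2\le1$ and $v_\lambda\to0$ in $L^2(Q)$, we get
$$
\sum_j\langle\chi_jv_\lambda,(1-\Delta)^s\chi_jv_\lambda\rangle=\sum_jT[\chi_jv_\lambda]+o(1)\le\|v_\lambda\|^2_{\dot H^s(Q)}+o(1).
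$$

Finally, $\Pi u_\lambda\to P$ uniformly, so
$$
P(y_j)=\int f_ju_\lambda-\sqrt a\int f_jv_\lambda+o(1).
$$
Use $|x-y|^2\le2|x|^2+2|y|^2$, then \eqref{eq:D1} and \eqref{eq:D2}, and sum over $j$.
\end{proof}

\subsection{Local exclusion}
For $\Phi\in L^2(Q^n)$ let
$$
T_Q(\Phi)=\sum_{i=1}^n\int_{Q^{n-1}}\|\Phi\|^2_{\dot H^s_{x_i}(Q)}\prod_{j\ne i}dx_j,\qquad\cE_Q(\Phi)=T_Q(\Phi)+\lambda\int_{Q^n}W|\Phi|^2.
$$
As in \cite{LLN}, compactness reduces the local problem to one about polynomials.

\begin{lemma}[Local exclusion with the sharp constant]\label{lem:cube}
There is $C_0=C_0(d)$, and for every $M\ge1$ there is $\lambda_M>0$, such that the following holds for $\lambda<\lambda_M$. If $Q$ is a cube and $v\ge0$ satisfies $|Q|\int_Qv^2\le M^2$, then for all $n$ and all normalized $\Phi\in L^2(Q^n)$ of finite energy,
$$
F(\Phi):=\frac1a\cE_Q(\Phi)-\int_Qv\rho_\Phi\ge-\frac14\int_Qv^2-\frac{C_0M}{|Q|}.
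$$
\end{lemma}

\begin{proof}
By scaling, let $Q$ be the unit cube. Define $k_y\in\cP$ by $\langle k_y,p\rangle=p(y)$ for $p\in\cP$, and let $D=\sup_{y\in Q}\|k_y\|^2$.

\smallskip\noindent
{\bf Step 1.} Fix $n$ and $M$. We claim that for small $\lambda$, and all $v$ and $\Phi$ as above,
\begin{equation}\label{eq:fixedn}
F(\Phi)\ge\inf_{\rho\ge0,\ \int\rho=n}\int_Q\big(\rho^2-(v+D)\rho\big)-1.
\end{equation}
Suppose that this fails for $v_\lambda,\Phi_\lambda$ along a sequence $\lambda\to0$. Then $F(\Phi_\lambda)\le n^2$. The embedding of $H^s(Q)$ in $L^4(Q)$ gives
\begin{equation}\label{eq:rhoL2}
\|\rho_\Phi\|_2\le C\big(n\|\Phi\|^2+T_Q(\Phi)\big).
\end{equation}
It follows that $T_Q(\Phi_\lambda)=O(a)$. By Poincar\'e's inequality in each variable, a subsequence of $\Phi_\lambda$ converges in $L^2$ to a normalized $P\in\cP^{\otimes n}$. Applying \eqref{eq:rhoL2} to $\Phi_\lambda-P$, and using $|\sqrt{\rho_{\Phi}}-\sqrt{\rho_P}|\le\sqrt{\rho_{\Phi-P}}$, we see that $\rho_{\Phi_\lambda}\to\rho_P$ in $L^2(Q)$.

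Along a further subsequence, $\Phi_\lambda\to P$ in $L^2(dx_i)$ for each $i$ and almost all values of the other variables. Lemma \ref{lem:dyson} and Fatou's lemma give
$$
\liminf\frac1a\cE_Q(\Phi_\lambda)\ge\sum_{i\ne j}\int_{Q^{n-1}}|P|^2\big|_{x_i=x_j}=\int_Q\Big\langle P,\sum_{i\ne j}G_{y,i}G_{y,j}P\Big\rangle dy,
$$
where $G_{y,i}$ is $|k_y\rangle\langle k_y|$ acting on the $i$-th variable. We have $G_{y,i}^2\le DG_{y,i}$ and $\langle P,\sum_iG_{y,i}P\rangle=\rho_P(y)$. By the Cauchy-Schwarz inequality, the right side is at least $\int_Q(\rho_P^2-D\rho_P)$. Hence
$$
F(\Phi_\lambda)\ge\int_Q\big(\rho_P^2-(v_\lambda+D)\rho_P\big)-o(1),
$$
which is a contradiction.

\smallskip\noindent
{\bf Step 2.} Let $n_0=\lceil M+D+1\rceil$, and choose $\lambda_M$ so that \eqref{eq:fixedn} holds for all $n<2n_0$. For these $n$ we get $F\ge-\frac14\|v+D\|_2^2-1$, which implies the lemma. If $n_0\le n<2n_0$, then \eqref{eq:fixedn} and $\|\rho\|_2\ge n$ even give $F\ge0$. For larger $n$, split the particles into groups with sizes in $[n_0,2n_0)$ and drop the interaction between different groups. This gives $F\ge0$ again.
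\end{proof}

\subsection{A trial state}

\begin{lemma}\label{lem:trial}
Fix $\Lambda>0$ and a real normalized $u\in C_c^\infty(B(0,1))$. Let $N=\lceil\Lambda/a\rceil$. As $\lambda\to0$, there are normalized symmetric $\Psi\in\cH_N$, supported in $B(0,1)^N$, with
$$
\cE(\Psi)\le N\Big(T[u]+\Lambda\int u^4+o(1)\Big),\qquad\rho_\Psi\ge(1-o(1))Nu^2.
$$
\end{lemma}

\begin{proof}
Take a radial $\chi\in C_c^\infty(B(0,1);[0,1])$ with $\chi=1$ on $B(0,1/2)$. Define
$$
\omega(x)=\int_0^\infty\alpha e^{-\alpha t}\chi(e^tx)\,dt.
$$
Then $0\le\omega\le1$ and $1-\omega(x)\le(2|x|)^\alpha$. Since $2s=d$, the form $T$ is invariant under $g\mapsto g(c\,\cdot)$. Therefore
$$
T[\omega]=\frac\alpha2\int_\R e^{-\alpha|t|}k(t)\,dt,
$$
where
$$
k(t)=\langle\chi,T\chi(e^t\cdot)\rangle=\int\widehat\chi(p)\,|e^{-t}p|^d\,\widehat\chi(e^{-t}p)\,dp
$$
and the Fourier transform is unitary. By polar coordinates, $k\in L^1(\R)$ and $\int k=\sigma^{-1}(\int\widehat\chi)^2=\kappa$. Thus $T[\omega]=(1+o(1))a/2$.

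Let $R=e^{-1/\sqrt\alpha}$. Then $\alpha\log R\to0$, and $R^cN^C\to0$ for all $c,C>0$. We use the Jastrow function
$$
\Psi=\prod_iu(x_i)\prod_{i<j}\Big(1-\omega\Big(\frac{x_i-x_j}R\Big)\Big).
$$
The second product lies in $[0,1]$, and equals $1$ unless two particles are within distance $R$. Hence $\|\Psi\|\to1$ and $\rho_\Psi\ge(1-CN^2R^d)Nu^2$. So it suffices to bound the energy of this unnormalized function.

Since $\int u(x)^2u(x+z)^2dx\le\int u^4$, the interaction energy is at most
$$
\frac\lambda2N^2\sigma\Big(\frac{4^\alpha}{2\alpha}+\log\frac2R\Big)\int u^4=N\Big(\frac\Lambda2\int u^4+o(1)\Big).
$$

The kinetic energy of the first particle is at most the mean of $T[g]$, where
$$
g=u\prod_{j\ge2}(1-\omega_j),\qquad\omega_j=\omega((\cdot-x_j)/R),
$$
and $x_2,\dots,x_N$ are independent with density $u^2$. Suppose first that their mutual distances exceed $\sqrt R$. Then the $\omega_j$ have disjoint supports, and
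$$
g=u-\sum_ju(x_j)\omega_j-\sum_j(u-u(x_j))\omega_j.
$$
By scaling, $T[(u-u(x_j))\omega_j]\le CR^2$. Also $|\langle Tu,\omega_j\rangle|\le CR^d$, and $|\langle\omega_j,T\omega_l\rangle|\le CR^d$ for $j\ne l$ by \eqref{eq:off}. Hence
$$
T[g]\le T[u]+T[\omega]\sum_ju(x_j)^2+CN^2R.
$$
The mean of the right side is $T[u]+\frac\Lambda2\int u^4+o(1)$.

The remaining configurations have probability at most $CN^2R^{d/2}$. For them we use the product estimate \cite{KP}
$$
\|f_1f_2\|_{H^s}\le C\big(\|f_1\|_{H^s}\|f_2\|_\infty+\|f_1\|_\infty\|f_2\|_{H^s}\big).
$$
If $f_1,f_2$ take values in $[0,1]$, then so does $1-(1-f_1)(1-f_2)$, and its $H^s$ norm is at most $C\max_i\|f_i\|_{H^s}$. Halving the product repeatedly, we find $\|1-\prod_j(1-\omega_j)\|_{H^s}\le CN^C$. Thus $T[g]\le CN^C$ always, and these configurations contribute $o(1)$.
\end{proof}

\subsection{Proof of the weak-coupling asymptotics}

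\begin{proof}[Proof of Theorem \ref{thm:crit}]
Lemma \ref{lem:trial} gives
$$
\limsup_{\lambda\to0}\frac{C_\BLT(\lambda)}a\le1+\frac{T[u]}{\Lambda\int u^4},
$$
and we let $\Lambda\to\infty$.

For the lower bound, fix $M\ge1$, $\lambda<\lambda_M$ and a normalized $\Psi\in\cH_N$. Put $v=2\rho_\Psi$, which lies in $L^2(\R^d)$ by Sobolev's embedding. We use a dyadic tree, as in \cite{LS,LNP}. Call a dyadic cube \emph{large} if $|Q|\int_Qv^2>M^2$. The parent of a large cube is large, and the volumes of large cubes are bounded away from zero.

Let $\mathcal Q$ consist of the cubes that are not large but have a large parent. They are disjoint and cover $\{v>0\}$ up to a null set. Every large cube contains a minimal one, and the minimal ones are disjoint. Summing a geometric series over ancestors, we obtain
$$
\sum_{Q\in\mathcal Q}\frac1{|Q|}\le4^d\sum_{Q\text{ large}}\frac1{|Q|}\le2\cdot4^d\sum_{Q\text{ minimal large}}\frac1{|Q|}\le\frac{2\cdot4^d}{M^2}\int v^2.
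$$

Localize the kinetic energy to the cubes of $\mathcal Q$, and keep only the interactions within each cube. Sorting the configurations by the set $S$ of particles in $Q$, we get
$$
\cE(\Psi)\ge\sum_{Q\in\mathcal Q}\ \sum_{S\subset\{1,\dots,N\}}\int_{(Q^c)^{N-|S|}}\cE_Q\big(\Psi(\cdot,x_{S^c})|_{Q^{|S|}}\big)\,dx_{S^c}.
$$
For each $Q$, the squared norms of these restrictions add up to $1$, and their densities add up to $\rho_\Psi\1_Q$. Lemma \ref{lem:cube} therefore gives
$$
\frac1a\cE(\Psi)-\int v\rho_\Psi\ge-\Big(\frac14+\frac CM\Big)\int v^2.
$$
This means $\cE(\Psi)\ge a(1-4C/M)\int\rho_\Psi^2$, with $C=C(d)$. Since $M$ is arbitrary, the theorem follows.
\end{proof}

\appendix

\section{Proof of the localization estimate}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:loc}]
After a translation and a dilation we may assume $B=B(0,1)$. The Hardy singularity is then at an arbitrary point, which affects none of the constants below. For a real cutoff $\psi$ put
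$$
\Gamma_\psi(u):=\langle\psi^2u,hu\rangle-h[\psi u]=\langle\psi^2u,Tu\rangle-T[\psi u].
$$
Let $\varrho_n=1-2^{-n-1}$. Choose $\phi_n$ equal to $1$ on $B(0,\varrho_n)$, supported in $B(0,(\varrho_n+\varrho_{n+1})/2)$, and with derivatives of order $l$ bounded by $C_l2^{nl}$.

\smallskip\noindent
{\bf Step 1.} Let $s\le1$ and $\eps=0$. We take $\theta=0$, so that $w=\phi^2$. For $s=1$ we have $\re\Gamma_\phi(u)=-\int|\nabla\phi|^2|u|^2$. For $s<1$, the Gagliardo representation of $T$ gives the familiar identity (cf. \cite{FLS})
$$
\re\Gamma_\phi(u)=-c_{d,s}\iint\frac{(\phi(x)-\phi(y))^2}{|x-y|^{d+2s}}\re\big(\overline{u(x)}u(y)\big)\,dxdy.
$$
The part over $B\times B$ is bounded by $C\int_B|u|^2$, by Schur's test. In the rest, one variable lies in $\supp\phi$ and the other, say $y$, lies outside $B$. There the kernel is at most $C(1+|y|)^{-d-2s}$. So $\re\Gamma_\phi(u)\ge-C\cR_B(u)$.

\smallskip\noindent
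{\bf Step 2.} Let $s>0$ and $\eps>0$. Put $t=\max\{s/2,s-1/2\}<s$. We need the bound
\begin{equation}\label{eq:frank}
\|v\|_{H^t}^2\le\delta h[v]+C\delta^{-t/(s-t)}\|v\|^2,\qquad0<\delta\le1.
\end{equation}
It follows by Young's inequality from
$$
\|(-\Delta)^{t/2}v\|^2\le Ch[v]^{t/s}\|v\|^{2(1-t/s)}.
$$
This is H\"older's inequality in the free case, and \cite[Theorem 1.2]{Fr} in the Hardy case.

With $\langle p\rangle=(1+|p|^2)^{1/2}$ we have
$$
\big||p|^{2s}-|q|^{2s}\big|\le C\langle p-q\rangle^{1+t}\langle p\rangle^t\langle q\rangle^t.
$$
For $2s\le1$ this follows from subadditivity. For $2s>1$ it follows from the mean value theorem and $\langle p\rangle\le\sqrt2\langle p-q\rangle\langle q\rangle$. In Fourier space,
$$
\Gamma_\psi(v)=(2\pi)^{-d/2}\iint\overline{\widehat{\psi v}(p)}\,\widehat\psi(p-q)\big(|q|^{2s}-|p|^{2s}\big)\widehat v(q)\,dpdq.
$$
Young's convolution inequality therefore gives
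$$
|\Gamma_\psi(v)|\le C\big\|\langle p\rangle^{1+t}\widehat\psi\big\|_1^2\,\|v\|_{H^t}^2.
$$

Since $\phi_{n+1}=1$ on $\supp\phi_n$,
$$
\Gamma_{\phi_n}(u)=\Gamma_{\phi_n}(\phi_{n+1}u)+\langle\phi_n^2u,T(1-\phi_{n+1})u\rangle.
$$
In the last term the supports are at distance at least $2^{-n-3}$, so \eqref{eq:off} applies. Hence, for some $b=b(d,s)$,
$$
|\Gamma_{\phi_n}(u)|\le C2^{bn}\big(\|\phi_{n+1}u\|_{H^t}^2+\cR_B(u)\big).
$$
Using \eqref{eq:frank} with $\delta=\eps\theta/(C2^{bn})$, we obtain
$$
\re\langle\phi_n^2u,hu\rangle\ge h[\phi_nu]-\eps\theta h[\phi_{n+1}u]-C_{\eps,\theta}2^{b'n}\cR_B(u),
$$
where $b'=bs/(s-t)$ does not depend on $\theta$.

Fix $\theta>0$ with $\theta\max\{2^{b'},4^{k_0}\}\le1/2$. Then $\sum_n\theta^n\phi_n^2$ converges in $C^{k_0}$, and $\sum_n\theta^nh[\phi_nu]\le C\|u\|_{H^s}^2$. Multiplying the last display by $\theta^n$ and summing over $n\ge0$ gives
$$
\re\langle wu,hu\rangle\ge h[\phi_0u]+(1-\eps)\sum_{n\ge1}\theta^nh[\phi_nu]-C\cR_B(u),
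$$
which is the assertion.
\end{proof}

\end{document}
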